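\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bF{{\mathbb F}}
\newcommand\bA{{\mathbb A}}
\newcommand\bP{{\mathbb P}}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fz{\mathfrak z}
\newcommand\fy{\mathfrak y}
\newcommand\fm{\mathfrak m}
\newcommand\fa{\mathfrak a}
\newcommand\so{\mathfrak{so}}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\al{\alpha}
\newcommand\ep{\epsilon}
\newcommand\om{\omega}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\triv{\mathsf{triv}}
\newcommand\St{\mathsf{St}}
\newcommand\IM{\mathsf{IM}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
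\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Arthur parameters of one $K$-type representations]
{Arthur parameters and automorphy of one $K$-type representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one $K$-type representations of split $p$-adic groups, classified by
Barbasch and Moy, are expected to be automorphic. For the exceptional
groups we prove the local form of this expectation: each of them belongs
to a microlocal Arthur packet, with an explicit parameter. Thirty-eight of
these representations are neither discrete series nor duals of discrete
series. We realize twenty of them in the residual spectrum over
$\bF_q(t)$, in characteristic greater than $7$, and eight of them over
$\bQ$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

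The unitarity of an Iwahori-spherical representation of a split $p$-adic
group can be decided in a graded affine Hecke algebra $\bH$
\cite{BM,BM1,L}. The smallest unitary $\bH$-modules are those which remain
irreducible under the Weyl group. They were classified in \cite{BM2}, and
the corresponding representations of the group are said to have one
$K$-type. Ciubotaru and Moy \cite{CM} computed their central characters by
means of the Dirac operator of \cite{BCT}, and recorded the expectation
that they are automorphic.

By Arthur's conjectures, this expectation has a local half, that the
representations lie in Arthur packets, and a global half, that they are
local components of the discrete spectrum. For $GL(n)$ they are Speh
representations, which are residues of Eisenstein series \cite{J}. For
symplectic and odd orthogonal groups they have good parity, and so they are
of Arthur type by a theorem of Atobe and M\'inguez \cite{AM}. This paper
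concerns the exceptional groups, for which we use the microlocal packets of
\cite{V,CFMMX}. These packets were computed for $G_2$ in \cite{CFZ}, and
at the central character $F_4(a_3)$ by Barchini and L\H{o}rincz.

We show that every one $K$-type representation of a split exceptional group
lies in a microlocal Arthur packet, Theorem \ref{t:arthur}. Up to the
Iwahori--Matsumoto involution, the parameter has a uniform shape: the
Arthur $SL(2)$ is principal in the centralizer of the Deligne $SL(2)$. With
one exception, this follows by comparing the length of the central
character with the Springer correspondence. The exception is a pair of
$700$-dimensional modules in $E_8$, for which we examine the characteristic
variety on a transverse slice, Proposition \ref{p:700}. We also give a
criterion, valid for all root systems, for a module to lie in at most one
packet, Proposition \ref{p:unique}. It rests on a comparison of lengths
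close to the one by which Ciubotaru and Okada \cite{CO} characterize Arthur
parameters.

For the global half, we follow Jacquet's construction \cite{J}. The
cuspidal data are symmetric powers \cite{NT,La} and the Kloosterman
representations of \cite{HNY}. The results are Theorems \ref{t:Q} and
\ref{t:ff}. They fall short of the full expectation: eighteen
representations are not reached, and they are listed in Remark
\ref{r:open}. The proofs are also partly case by case, and they use the
tables of \cite{CM,Ca,LS}.

\section{Arthur packets for graded Hecke algebras}\label{sec:2}

This section collects the facts that we need from \cite{CM} and from the
geometric classification of simple modules.

\subsection{The Hecke algebra}\label{sec:2.1}
Let $\Phi\subset V$ be an irreducible crystallographic root system with
Weyl group $W$. The graded affine Hecke algebra $\bH$ with equal parameters
is generated by $\bC[W]$, with basis $\{t_w\}$, and by the symmetric
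algebra $S(V_\bC)$, subject to
\begin{equation}
\om t_{s_\al}-t_{s_\al}s_\al(\om)=\langle\om,\al^\vee\rangle,
\qquad \om\in V,\ \al\text{ simple}.
\end{equation}
The Iwahori--Matsumoto involution $\IM$ sends $t_w$ to $\sgn(w)t_w$ and
$\om$ to $-\om$. Let $\fg$ be the simple Lie algebra with root system
$\Phi^\vee$, with Cartan subalgebra $\fh$ and adjoint group $G$. As in
\cite{CM}, we regard central characters as $W$-orbits in $\fh$. We only
consider real ones.

A one $W$-type module is a hermitian $\bH$-module whose restriction to $W$
is irreducible. It is determined by this restriction, and its central
character is real \cite{BM2,CM}. We write $X(\sigma)$ for the one $W$-type
module with restriction $\sigma\otimes\sgn$, when it exists. Thus
$X(\triv)$ is the Steinberg module, and
\begin{equation}\label{e:IM}
\IM(X(\sigma))=X(\sigma\otimes\sgn).
\end{equation}
By \cite{CM}, the central character of $X(\sigma)$ is half the middle
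element of a nilpotent orbit $e_\sigma$ in $\fg$. For the exceptional
types, $e_\sigma$ is tabulated there. It is either distinguished or equal
to $D_4(a_1)$ in $E_6$, and in particular it is even.

\subsection{The Dynkin index}\label{sec:2.2}
Normalize the invariant form on $\fg$ so that the coroots of long roots
have square length $2$. For a real semisimple $\lambda\in\fg$, and for a
Lie triple $\{x,h,f\}$, set
\[
\iota(\lambda)=2(\lambda,\lambda),\qquad \iota(x)=\iota(h/2).
\]
Then $\iota(x)$ is the Dynkin index of $x$. The element $h$ is optimal for
$x$ in the sense of Kempf, and this has two consequences \cite{He}:
\begin{enumerate}
\item[(N1)] if $x$ is a sum of eigenvectors of $\ad\lambda$ with
eigenvalues $\ge1$, then $\iota(x)\le\iota(\lambda)$;
\item[(N2)] if $y\in\overline{G\cdot x}\setminus G\cdot x$, then
$\iota(y)<\iota(x)$.
\end{enumerate}
Denote by $\fz(x)$ the centralizer of the triple, a reductive Lie algebra,
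and by $\rho^\vee_x$ half the sum of its positive coroots. We write $V_a$
for the simple $\mathfrak{sl}(2)$-module of dimension $a$.

\subsection{Geometric parameters}\label{sec:2.3}
Fix a real $\nu\in\fh$. Let $\fg_i$ be the $i$-eigenspace of $\ad\nu$, and
let $G_0$ be the centralizer of $\nu$ in $G$. The group $G_0$ has finitely
many orbits $\cO_x=G_0\cdot x$ in $\fg_1$, and $\cO_x$ is open and closed
in $G\cdot x\cap\fg_1$. Hence (N2) gives
\begin{equation}\label{e:mono}
y\in\overline{\cO}_x\ \text{ and }\ \iota(y)=\iota(x)
\quad\Longrightarrow\quad y\in\cO_x.
\end{equation}
Every $x\in\fg_1$ belongs to a triple $\{x,h,f\}$ with $h\in\fg_0$ and
$f\in\fg_{-1}$. The element $\lambda=\nu-h/2$ lies in $\fz(x)$, so it is
orthogonal to $h=[x,f]$, and
\begin{equation}\label{e:pyth}
\iota(\nu)=\iota(x)+\iota(\lambda).
\end{equation}
The affine space $S_x=x+(\ker\ad f\cap\fg_1)$ is a transverse slice. That
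is, $G_0\times S_x\to\fg_1$ is smooth, and $\dim S_x$ is the codimension of
$\cO_x$.

Let $A(x)$ and $A(x,\nu)$ be the component groups of the centralizers of
$x$ in $G$ and in $G_0$. By \cite{L2}, the simple modules with central
character $\nu$ are the modules $X(x,\nu,\phi)$. Here $x$ runs over the
orbits in $\fg_1$, and $\phi$ over the irreducible representations of
$A(x,\nu)$ in the cohomology of the Springer fiber of $x$. To
$X=X(x,\nu,\phi)$ is attached the simple perverse sheaf
$\cP(X)=IC(\cO_x,\phi)$ on $\fg_1$.

Write $\sigma(x,\phi')$ for the Springer representations, normalized so
that the regular orbit gives $\triv$. We use the following property.
\begin{enumerate}
\item[(W)] $X(x,\nu,\phi)$ contains $\sigma(x,\phi')\otimes\sgn$ for some
irreducible representation $\phi'$ of $A(x)$ whose pullback to $A(x,\nu)$
contains $\phi$.
\end{enumerate}
Indeed, the standard module contains such a $W$-type. Its other composition
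factors are attached to strictly larger $G$-orbits, and so are all their
$W$-types \cite{BM}.

\subsection{Microlocal packets}\label{sec:2.4}
Identify $T^*\fg_1$ with $\fg_1\times\fg_{-1}$. The conormal space to
$\cO_x$ at $x$ is the centralizer of $x$ in $\fg_{-1}$. We write $\Ch$ for
the characteristic variety.

\begin{definition}[\cite{V,CFMMX}]
An Arthur parameter $\psi$ is a pair of commuting Lie triples
$\{e_1,h_1,f_1\}$ and $\{e_2,h_2,f_2\}$ in $\fg$. Put $\nu=(h_1+h_2)/2$.
The packet $\Pi_\psi$ consists of the simple modules $X$ with central
character $\nu$ for which $\Ch(\cP(X))$ contains the conormal bundle of
$\cO_{e_1}$.
\end{definition}

Every module $X(e_1,\nu,\phi)$ lies in $\Pi_\psi$. If $X(x,\nu,\phi)$ lies
in $\Pi_\psi$, then $e_1\in\overline{\cO}_x$. Let $\psi^t$ be obtained by
interchanging the two triples. The involution $\IM$ corresponds to the
Fourier transform, which preserves characteristic varieties, and therefore
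\cite{EM,AO}
\begin{equation}\label{e:dual}
\IM(\Pi_\psi)=\Pi_{\psi^t}.
\end{equation}

For a nilpotent element $e_1$, let $\psi(e_1)$ be the parameter in which
$e_2$ is regular in $\fz(e_1)$, so that $h_2/2=\rho^\vee_{e_1}$. We call it
the principal parameter of $e_1$.

\section{Arthur parameters of one $W$-type modules}\label{sec:3}

\subsection{Comparison of lengths}\label{sec:3.1}
In most cases the Langlands parameter of $X(\sigma)$ can be recognized from
the length of the central character alone.

\begin{lemma}\label{l:length}
Let $X(\sigma)$ be a one $W$-type module with $e_\sigma$ even, and let $x$
represent the Springer orbit of $\sigma$. Suppose that $\fz(x)$ has type
$A_1$, $A_2$, $B_2$, $G_2$, or type $2A_1$ with factors of the same Dynkin
index. If
\begin{equation}\label{e:index}
\iota(e_\sigma)=\iota(x)+\iota(\rho_x^\vee),
\end{equation}
then $X(\sigma)=X(x,h/2+\rho_x^\vee,\phi)$ for some $\phi$. In particular
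$X(\sigma)\in\Pi_{\psi(x)}$.
\end{lemma}

\begin{proof}
By (W) we may write $X(\sigma)=X(x,h/2+\lambda,\phi)$, with $\lambda$
dominant in $\fz(x)$. On $\fz(x)$ we have $\ad\lambda=\ad\nu$, and the
eigenvalues of $\ad\nu$ are integers because $e_\sigma$ is even. By
(\ref{e:pyth}) and (\ref{e:index}), $\lambda$ and $\rho_x^\vee$ have the
same length. This settles type $A_1$.

In rank two, let $a,b\ge0$ be the values of the simple roots on $\lambda$,
suitably ordered. In types $2A_1$, $A_2$, $B_2$, $G_2$, the equality of
lengths reads respectively
\[
a^2+b^2=2,\quad a^2+ab+b^2=3,\quad a^2+2ab+2b^2=5,\quad a^2+3ab+3b^2=7.
\]
In each case the only solution in nonnegative integers is $a=b=1$.
\end{proof}

\subsection{A module in $E_8$}\label{sec:3.2}
Let $\fg$ have type $E_8$, and let $\sigma=(700,16)$ in the notation of
\cite{Ca}. This is the Springer representation of the orbit $E_7(a_4)$ with
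the nontrivial character $\ep$ of its component group, which has order two.
The orbit has index $63$, and its reductive centralizer is a root
$\mathfrak{sl}(2)$, with coroot $\theta^\vee$.

By \cite{CM}, $e_\sigma=E_8(b_6)$, of index $88$. So (\ref{e:pyth}) gives
$\iota(\lambda)=25$, and we may take $\lambda=\frac52\theta^\vee$. Thus the
Langlands parameter of $X(\sigma)$ is not of Arthur type.

\begin{proposition}\label{p:700}
The module $X((700,16))$ belongs to $\Pi_{\psi(D_5)}$.
\end{proposition}

\begin{proof}
Under $\so(9)\times\so(7)\subset\so(16)$,
\begin{equation}\label{e:e8}
\fg=\so(9)\oplus\so(7)\oplus(\mathbf 9\otimes\mathbf 7)
\oplus(\mathbf{16}\otimes\mathbf 8).
\end{equation}
Let $e_1$ be regular in $\so(9)$. It has type $D_5$, and under its triple
\[
\so(9)=V_3+V_7+V_{11}+V_{15},\qquad \mathbf 9=V_9,\qquad
\mathbf{16}=V_5+V_{11}.
\]
Hence $\fz(e_1)=\so(7)$, and the corresponding subgroup of $G$ is
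$Spin(7)$. Let $T$ be its maximal torus and $z$ its central element of
order two. In the usual coordinates, the simple roots are
$\al_1=\varepsilon_1-\varepsilon_2$, $\al_2=\varepsilon_2-\varepsilon_3$,
$\al_3=\varepsilon_3$, and $\rho^\vee_{e_1}=(3,2,1)$. Put
$\nu=h_1/2+\rho^\vee_{e_1}$.

A lowest weight vector of $V_a$ with $T$-weight $\chi$ lies in $\fg_1$
exactly when $\chi(\rho^\vee_{e_1})=(a+1)/2$. By (\ref{e:e8}) there are
four of these: the simple root vectors $x_1,x_2,x_3$ of $\so(7)$, and one
vector in $V_5\otimes\mathbf 8$. Thus $S=S_{e_1}$ has dimension $4$.

Set $x=e_1+x_1+x_3$ and $\theta=\varepsilon_1+\varepsilon_2$. A middle
element for $x$ is $h=h_1+(1,-1,2)$, and so
\[
\nu-h/2=(\tfrac52,\tfrac52,0)=\tfrac52\theta^\vee.
\]
The triple of $x$ commutes with the root subgroup $SL(2)_\theta$. Write
$\mathbf 2$ and $\mathbf 3$ for the standard and adjoint modules of the
latter. Under the product,
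\[
\mathbf 7=V_3+V_2\boxtimes\mathbf 2,\qquad
\mathbf 8=V_1+V_3+V_2\boxtimes\mathbf 2,\qquad
\so(7)=2V_3+(V_2+V_4)\boxtimes\mathbf 2+\mathbf 3 .
\]
Substituting in (\ref{e:e8}) gives
$\fg=\mathfrak e_7\oplus(\mathbf{56}\boxtimes\mathbf 2)\oplus\mathbf 3$,
where
\begin{align*}
\mathfrak e_7&=4V_3+2V_5+3V_7+2V_9+4V_{11}+V_{13}+V_{15},\\
\mathbf{56}&=V_2+2V_4+V_6+V_8+2V_{10}+V_{12}.
\end{align*}
The first line shows that $x$ is distinguished in $\mathfrak e_7$, with
centralizer of dimension $17$, so $x$ has type $E_7(a_4)$. By the
discussion before the proposition, $X(\sigma)=X(x,\nu,\phi)$ for some
$\phi$. The lowest weight vectors in $\fg_1$ are those of the two copies of
$V_4$, tensored with the highest weight vector of $\mathbf 2$. Hence
$\cO_x$ has codimension $2$.

The element $z$ commutes with $SL(2)_\theta$. It is not
$\theta^\vee(-1)$, since it acts trivially on $\mathbf 7$. As $A(x)$ has
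order two, the centralizer in $G$ of the triple of $x$ is
$SL(2)_\theta\times\langle z\rangle$. It follows that
$A(x,\nu)=A(x)=\langle z\rangle$, and (W) gives $\phi=\ep$.

The smooth variety $\cO_x\cap S$ has pure dimension $4-2=2$. It contains
the $T$-orbit
\[
L^\circ=\{e_1+t_1x_1+t_3x_3:\ t_1t_3\ne0\},
\]
whose closure $L$ is a plane. Therefore, up to shift,
$IC(L,\ep|_{L^\circ})$ is a direct summand of $\cP(X(\sigma))|_S$.

The stabilizer of $x$ in $T$ is
$\theta^\vee(\bC^\times)\times\langle z\rangle$. On it, $\ep$ agrees with
the spin weight $(\al_1+\al_3)/2$. So $\ep|_{L^\circ}$ is the local system
of $\sqrt{t_1t_3}$. Its intermediate extension to $L$ is the external
product of two copies of the extension by zero of $\sqrt t$ from
$\bC^\times$ to $\bC$. The characteristic variety of this product contains
the cotangent space at the origin. Consequently
$\Ch(\cP(X(\sigma))|_S)$ contains $T^*_{e_1}S$. By transversality,
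$\Ch(\cP(X(\sigma)))$ contains the conormal bundle of $\cO_{e_1}$.
\end{proof}

\subsection{Exceptional root systems}\label{sec:3.3}

\begin{theorem}\label{t:arthur}
Let $\Phi$ be exceptional, and let $X$ be a one $W$-type module. There is a
principal parameter $\psi$ such that $X\in\Pi_\psi$ or $X\in\Pi_{\psi^t}$.
\end{theorem}

\begin{proof}
By (\ref{e:IM}) and (\ref{e:dual}), it suffices to treat one member of each
pair $\{\sigma,\sigma\otimes\sgn\}$ in the lists of \cite{BM2,CM}.

Twelve pairs have a member whose Springer orbit $x$ is distinguished. These
members are the five trivial representations, one $(1,3)$ in $G_2$, one
$(1,12)$ and both $(2,4)$ in $F_4$, $(15,7)$ in $E_7$, and $(50,8)$,
$(175,12)$ in $E_8$. Here $\fz(x)=0$. By (W), $X(\sigma)=X(x,h/2,\phi)$,
which is a discrete series module in $\Pi_{\psi(x)}$.

The other pairs are in Table \ref{t:main}. Every row but the last satisfies
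(\ref{e:index}), so Lemma \ref{l:length} gives
$X(\sigma)\in\Pi_{\psi(x)}$. The last row is Proposition \ref{p:700}.
\end{proof}

In the table, the Springer orbits are from \cite[\S13.3]{Ca}, the
centralizers and their embeddings from \cite{LS}, and $e_\sigma$ from
\cite{CM}. We omit the primes in type $F_4$, since they are interchanged
in passing from $\Phi$ to $\Phi^\vee$. Six rows have
$\sigma\cong\sigma\otimes\sgn$, so the table accounts for $38$ modules.

\begin{table}[ht]
\caption{One $W$-type modules other than discrete series and their duals}
\label{t:main}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\fg$&$\sigma$&$x$&$\iota(x)$&$\fz(x)$&$\iota(\rho_x^\vee)$
&$e_\sigma$&$\iota(e_\sigma)$\\
\hline
$G_2$&$(2,2)$&$\widetilde A_1$&3&$A_1$&1&$G_2(a_1)$&4\\
\hline
$F_4$&$(8,3)$&$B_3$&28&$A_1$&8&$F_4(a_2)$&36\\
&$(4,7)$&$A_2+\widetilde A_1$&6&$A_1$&6&$F_4(a_3)$&12\\
&$(6,6)$&$\widetilde A_2+A_1$&9&$A_1$&3&$F_4(a_3)$&12\\
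&$(4,8)$&$B_2$&10&$2A_1$&$1+1$&$F_4(a_3)$&12\\
\hline
$E_6$&$(15,4)$&$A_5$&35&$A_1$&1&$E_6(a_3)$&36\\
&$(24,6)$&$D_4$&28&$A_2$&8&$E_6(a_3)$&36\\
&$(10,9)$&$2A_2+A_1$&9&$A_1$&3&$D_4(a_1)$&12\\
\hline
$E_7$&$(21,3)$&$E_6$&156&$A_1$&3&$E_7(a_2)$&159\\
&$(35,4)$&$D_6$&110&$A_1$&1&$E_7(a_3)$&111\\
&$(105,6)$&$A_6$&56&$A_1$&7&$E_7(a_4)$&63\\
&$(105,12)$&$A_5''$&35&$G_2$&28&$E_7(a_4)$&63\\
&$(70,9)$&$A_5+A_1$&36&$A_1$&3&$E_7(a_5)$&39\\
&$(84,12)$&$D_4+A_1$&29&$B_2$&10&$E_7(a_5)$&39\\
&$(210,10)$&$A_4+A_2$&24&$A_1$&15&$E_7(a_5)$&39\\
\hline
$E_8$&$(84,4)$&$E_7$&399&$A_1$&1&$E_8(a_3)$&400\\
&$(525,12)$&$E_6$&156&$G_2$&28&$E_8(a_5)$&184\\
&$(448,9)$&$E_6+A_1$&157&$A_1$&3&$E_8(b_5)$&160\\
&$(972,12)$&$D_6$&110&$B_2$&10&$E_8(a_6)$&120\\
&$(168,24)$&$D_4+A_2$&32&$A_2$&8&$E_8(a_7)$&40\\
&$(420,20)$&$A_4+A_3$&30&$A_1$&10&$E_8(a_7)$&40\\
\cline{2-8}
&$(700,16)$&$E_7(a_4)$&63&$A_1$&1&$E_8(b_6)$&88\\
\hline
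\end{tabular}
\end{table}

\subsection{Speh modules}\label{sec:3.4}
In seven rows of Table \ref{t:main}, the two triples of $\psi(x)$ are
principal in the two factors of a maximal subalgebra $\fy\times\fz$ of
$\fg$, and each factor is the centralizer of the triple in the other. These
are rectangular nilpotent pairs in the sense of \cite{Gi,Pa}. We list the
subalgebras together with the Springer orbits $x$ of $\sigma$ and $x'$ of
$\sigma\otimes\sgn$.
\begin{equation}\label{e:speh}
\begin{array}{|c|c|c|c|}
\hline
\fg&\fy\times\fz&x&x'\\
\hline
F_4&G_2\times A_1&B_3&\widetilde A_2\\
E_6&G_2\times A_2&D_4&2A_2\\
E_7&F_4\times A_1&E_6&(3A_1)''\\
E_7&G_2\times A_1&A_6&A_2+3A_1\\
E_7&C_3\times G_2&A_5''&D_4\\
E_7&A_1\times A_1&A_4+A_2&A_3+A_2+A_1\\
E_8&F_4\times G_2&E_6&D_4\\
\hline
\end{array}
\end{equation}
The indices of $x'$ are $8,8,3,7,28,15,28$, so
$\iota(x')=\iota(\rho^\vee_x)=\iota(e_2)$. Since $X(\sigma\otimes\sgn)$
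lies in $\Pi_{\psi(x)^t}$, it follows from (W) and (\ref{e:mono}) that it
is attached to the orbit $\cO_{e_2}$ itself. Also $\psi(x)^t=\psi(x')$.

Thus for each of the fourteen orbits $y$ in (\ref{e:speh}) there is a one
$W$-type module with nilpotent element $y$ and $\lambda=\rho^\vee_y$. We
call these the exceptional Speh modules. Their orbits are even, so the next
proposition, which holds for every $\Phi$, applies to them.

\begin{proposition}\label{p:unique}
Let $x\in\fg_1$, and suppose that $1$ is not an eigenvalue of $\ad h$ on
$\fg_1$. If $X(x,\nu,\triv)\in\Pi_\psi$, then $e_1\in\cO_x$.
\end{proposition}

\begin{proof}
Let $U\subset\fg_1$ be the sum of the eigenspaces of $\ad h$ with
eigenvalues $\ge2$, and let $Q\subset G_0$ be the parabolic subgroup
defined by $h$. The map $G_0\times_QU\to\overline{\cO}_x$ is a resolution.
By the decomposition theorem, $IC(\cO_x,\triv)$ is a summand of the direct
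image of the constant sheaf, so its characteristic variety lies in
$G_0\cdot(U\times U^\perp)$. Hence a conjugate of $(e_1,f_2)$ lies in
$U\times U^\perp$.

The eigenvalues of $\ad h$ on $U^\perp\subset\fg_{-1}$ are $\ge-1$, and the
hypothesis excludes $-1$. So those of $\ad(h/2-\nu)$ are $\ge1$. By (N1),
\[
\iota(e_1)\le\iota(x),\qquad \iota(e_2)\le\iota(\nu-h/2).
\]
The left sides add up to $\iota(\nu)$, and so do the right sides, by
(\ref{e:pyth}). Thus $\iota(e_1)=\iota(x)$, and (\ref{e:mono}) applies.
\end{proof}

\section{Automorphic realizations}\label{sec:4}

Let $k$ be a global field with ad\`eles $\bA$, and let $\mathbf G$ be the
split adjoint $k$-group whose dual Lie algebra is $\fg$. At a finite place
$v$, a simple $\bH$-module $X$ with real central character determines an
Iwahori-spherical representation of $\mathbf G(k_v)$. We say that $X$ is
automorphic at $v$ if this representation is the $v$-component of an
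irreducible subrepresentation of
$L^2(\mathbf G(k)\backslash\mathbf G(\bA))$.

\subsection{Residues of Eisenstein series}\label{sec:4.1}
Let $x$ be one of the fourteen orbits in (\ref{e:speh}), or one of the six
orbits
\begin{equation}\label{e:odd}
\widetilde A_1\subset G_2,\quad A_2+\widetilde A_1\subset F_4,\quad
A_5\subset E_6,\quad D_6\subset E_7,\quad D_6\subset E_8,\quad
E_7\subset E_8.
\end{equation}
Write $X_x$ for the corresponding one $W$-type module, and put
$\fz=\fz(x)$ and $\lambda_0=\rho^\vee_x$. In each case $x$ is regular in a
Levi subalgebra $\fm$. The algebra $\fz$ is semisimple, and the center
$\fa$ of $\fm$ is a Cartan subalgebra of it. Let $\fg_\beta$ be the weight
spaces of $\fa$ in $\fg$, for $\beta\ne0$.

No such $\beta$ vanishes on $\lambda_0$. For (\ref{e:speh}), the
nontrivial $\fz$-constituents of $\fg$ are adjoint modules, odd-dimensional
modules of $A_1$, and the modules $\mathbf 7,\mathbf{27}$ of $G_2$,
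$\mathbf{14}\subset\wedge^2\mathbf 6$ of $C_3$, and $\mathbf{26}$ of $F_4$.
So every $\beta$ is an integer multiple of a root of $\fz$, and
$\beta(\lambda_0)$ is a nonzero integer. For (\ref{e:odd}), either $\fa$
has dimension one, or $\fz=\so(5)$ and the constituents are
$\mathbf 4,\mathbf 5,\mathbf{10}$. Here $\beta(\lambda_0)$ is a nonzero
element of $\frac12\mathbb Z$.

Let $\mathbf P=\mathbf M\mathbf N$ be the parabolic subgroup with
$\mathbf M$ dual to $\fm$ for which $\lambda_0$ is strictly dominant. For a
tempered representation $\tau_v$ of $\mathbf M(k_v)$, let
$J(\tau_v,\lambda_0)$ be the Langlands quotient. By sections \ref{sec:3.3}
and \ref{sec:3.4}, $X_x$ corresponds to $J(\St,\lambda_0)$, where $\St$ is
the Steinberg representation. Let $\mathbf H$ be the adjoint group of
$\mathbf M$. Each $\fg_\beta$ is a module for the dual group of
$\mathbf H$.

The following is the argument of \cite{J} in the present setting.

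\begin{proposition}\label{p:res}
Let $\tau$ be a cuspidal automorphic representation of $\mathbf H(\bA)$,
tempered at every place and unramified outside a finite set $\Sigma$ which
contains the infinite places. Suppose that whenever $\beta(\lambda_0)>0$,
the function $L^\Sigma(s,\tau,\fg_\beta)$ is meromorphic, and that at
$s=\beta(\lambda_0)$
\begin{enumerate}
\item it has a simple pole, if $\beta$ is a simple root of $\fz$;
\item it is holomorphic and nonzero, otherwise.
\end{enumerate}
Then $\bigotimes_vJ(\tau_v,\lambda_0)$ occurs in the discrete spectrum of
$\mathbf G$.
\end{proposition}

\begin{proof}
Pull $\tau$ back to $\mathbf M(\bA)$, and form the Eisenstein series
$E(f,\lambda)$ for $\lambda\in\fa$. Its cuspidal constant terms are sums of
the functions $M(w,\lambda)f$, where $w$ runs over the minimal coset
representatives that carry $\mathbf M$ to a standard Levi subgroup
\cite[II.1.7]{MW}. Since $\tau$ is tempered, we may enlarge $\Sigma$
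without affecting (1) and (2), and so we may assume that $f$ is spherical
outside $\Sigma$. By the Gindikin--Karpelevich formula, $M(w,\lambda)$ then
acts by the local intertwining operators at the places in $\Sigma$,
multiplied by
\[
\prod_{\beta>0,\ w\beta<0}
\frac{L^\Sigma(\beta(\lambda),\tau,\fg_\beta)}
{L^\Sigma(1+\beta(\lambda),\tau,\fg_\beta)}.
\]
The local operators and the denominators are holomorphic and nonzero at
$\lambda_0$, because $\tau$ is tempered and $\lambda_0$ is strictly
dominant.

Let $\beta_1,\dots,\beta_r$ be the simple roots of $\fz$, and put
$d(\lambda)=\prod_i(\beta_i(\lambda)-1)$. By (1) and (2),
$d(\lambda)M(w,\lambda)$ is holomorphic at $\lambda_0$. Its value there is
nonzero exactly when $w\beta_i<0$ for all $i$, which holds for the longest
$w$. The singularities of $E$ are those of its constant terms
\cite[IV.1.9]{MW}, so
\[
R(f)=d(\lambda)E(f,\lambda)\big|_{\lambda=\lambda_0}
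\]
is an automorphic form. The stabilizer of $\lambda_0$ in $W$ is the Weyl
group of $\fm$. Hence the exponents $w\lambda_0$ are distinct, and
$R\ne0$.

Identify $\fa$ with its dual. Then $\lambda_0=\sum c_i\beta_i$ with all
$c_i>0$. If $w\beta_i<0$ for all $i$, then the $-w\beta_i$ are positive
restricted roots which span $w\fa$. So $w\lambda_0$ is a strictly negative
combination of all the simple restricted roots. By Langlands' criterion
\cite[I.4.11]{MW}, $R(f)$ is square integrable.

The image of $R$ is therefore a nonzero semisimple quotient of the
representation induced from $\tau$ at $\lambda_0$. The only such quotient
is $\bigotimes_vJ(\tau_v,\lambda_0)$.
\end{proof}

\subsection{The rational numbers}\label{sec:4.2}

\begin{theorem}\label{t:Q}
Let $k=\bQ$, and let $x$ be one of the eight orbits in (\ref{e:speh}) for
which all simple factors of $\fm$ have type $A$. Then $X_x$ is automorphic
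at every prime $p$.
\end{theorem}

\begin{proof}
Choose a cuspidal representation $\pi$ of $PGL(2,\bA)$ with $\pi_p=\St$,
generated by a holomorphic newform of level $p$ and large weight. It has no
complex multiplication, and it is tempered by Deligne's theorem. By
\cite{NT}, every $\Sym^j\pi$ with $j\ge1$ is a cuspidal automorphic
representation of $PGL(j+1,\bA)$, compatibly with the local Langlands
correspondence at all places.

Write $\mathbf H=\prod PGL(n_i)$, and take
$\tau=\boxtimes_i\Sym^{n_i-1}\pi$. It is cuspidal and tempered, and
$\tau_p=\St$. If $\fg_\beta=\sum_j m_jV_{j+1}$ under the triple of $x$,
then
\[
L^\Sigma(s,\tau,\fg_\beta)=\zeta^\Sigma(s)^{m_0}
\prod_{j\ge1}L^\Sigma(s,\Sym^j\pi)^{m_j},
\qquad m_0=\dim(\fg_\beta\cap\fz).
\]
The factors with $j\ge1$ are holomorphic and nonzero for
$\operatorname{Re}s\ge1$ \cite{JS}. Now $\beta(\lambda_0)$ is a positive
integer, and the roots of $\fz$ with $\beta(\lambda_0)=1$ are the simple
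ones. So Proposition \ref{p:res} applies.
\end{proof}

\subsection{Function fields}\label{sec:4.3}
Let $k=\bF_q(t)$, of characteristic greater than $7$. We use two known
results.

First, let $\mathcal V$ be a local system on a proper open subset
$\bP^1\setminus\Sigma$, pure of weight zero and without geometric
invariants. By \cite{D}, $L^\Sigma(s,\mathcal V)$ is a polynomial in
$q^{-s}$ with no zeros in $\operatorname{Re}s>1/2$. It has none on
$\operatorname{Re}s=1/2$ if $H^1(\bP^1,j_*\mathcal V)=0$, where $j$ is the
open embedding.

Second, let $\mathbf H$ be simple, with Coxeter number $c$. By \cite{HNY},
there is a cuspidal representation $\tau$ of $\mathbf H(\bA)$ which is an
unramified twist of $\St$ at $0$, supercuspidal at $\infty$, and unramified
elsewhere. Its Satake parameters are the Frobenius classes of the
Kloosterman local system on $\bP^1\setminus\{0,\infty\}$. This local system
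is pure of weight zero, has regular unipotent monodromy at $0$, and has
breaks at most $1/c$ at $\infty$. Its geometric monodromy group $Y$ is
connected, of the following type.
\[
\begin{array}{|c|cccccc|}
\hline
[\fm,\fm]&A_5&B_3&D_4&D_6&E_6&E_7\\
\hline
Y&C_3&G_2&G_2&B_5&F_4&E_7\\
\hline
\end{array}
\]

\begin{theorem}\label{t:ff}
For each of the twenty orbits $x$ in (\ref{e:speh}) and (\ref{e:odd}), the
module $X_x$ is automorphic at the place $t=0$ of $k$.
\end{theorem}

\begin{proof}
(1) Suppose that $x$ is as in Theorem \ref{t:Q}, or is one of the first two
orbits in (\ref{e:odd}). The elliptic curve $y^2+uy+ty=u^3$ has
discriminant $t^3(1-27t)$. Its reduction is split multiplicative at $0$,
multiplicative at $1/27$, and of type $IV^*$ at $\infty$, where inertia
acts with order three. Its first cohomology, normalized to weight zero, is
a local system $\mathcal E$ with geometric monodromy group $SL(2)$.

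By \cite{La}, each $\Sym^j\mathcal E$ corresponds to a tempered cuspidal
representation of $PGL(j+1,\bA)$, with component $\St$ at $0$. Define
$\tau$ as in Theorem \ref{t:Q}. The conditions of Proposition \ref{p:res}
hold as before for all $\beta$ with $\beta(\lambda_0)\ge1$.

The value $\beta(\lambda_0)=1/2$ occurs for $\widetilde A_1$, with
$\fg_\beta=V_4$, and for $A_2+\widetilde A_1$, with
$\fg_\beta=V_3\otimes V_2=V_2+V_4$. By the Euler--Poincar\'e formula,
\begin{align*}
\dim H^1(\bP^1,j_*\mathcal E)&=1+1+2-4=0,\\
\dim H^1(\bP^1,j_*\Sym^3\mathcal E)&=3+3+2-8=0.
\end{align*}
So the central values are nonzero.

(2) In the other ten cases $[\fm,\fm]$ appears in the table above, and we
take for $\tau$ the Kloosterman representation. After a twist by an
everywhere unramified character, $\tau_0=\St$.

The group $Y$ contains a principal $SL(2)$, which we may take to be that of
$x$. We claim that $\fg^Y=\fz$. For the six orbits from (\ref{e:speh}), $Y$
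is the other factor of the maximal subalgebra. For $D_6\subset E_8$, use
$\so(11)\times\so(5)\subset\so(16)$. In the remaining three cases $\fz$
commutes with all of $[\fm,\fm]$.

If $\beta$ is a root of $\fz$, the Galois group therefore acts on the line
$\fg_\beta^Y$ by a character $a^{\deg}$, with $|a|=1$. By local-global
compatibility \cite{GL}, the eigenvalues of Frobenius at $0$ on $\fg_\beta$
are those given by the cuspidal support of $\St$. These are positive real
numbers, so $a=1$. Hence $L^\Sigma(s,\tau,\fg_\beta)$ is the product of
$\zeta^\Sigma(s)^{\dim(\fg_\beta\cap\fz)}$ and the $L$-function of a pure
local system without geometric invariants. This gives the conditions of
Proposition \ref{p:res} when $\beta(\lambda_0)\ge1$.

The value $\beta(\lambda_0)=1/2$ occurs only for the last four orbits in
(\ref{e:odd}), with the following data.
\[
\begin{array}{|c|c|c|}
\hline
x&c&\fg_\beta\\
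\hline
A_5&6&\mathbf{20}=V_4+V_6+V_{10}\\
D_6&10&\mathbf{32}=V_6+V_{10}+V_{16}\\
E_7&18&\mathbf{56}=V_{10}+V_{18}+V_{28}\\
\hline
\end{array}
\]
Let $\mathcal V$ be the associated local system. Its Swan conductor at
$\infty$ is an integer at most $\dim\fg_\beta/c<4$. Its inertia invariants
at $0$ have dimension $3$. Thus
\[
\dim H^1(\bP^1,j_*\mathcal V)=\operatorname{Swan}_\infty(\mathcal V)
-\dim\mathcal V^{I_0}-\dim\mathcal V^{I_\infty}\le0,
\]
and the central value is again nonzero.
\end{proof}

\begin{remark}\label{r:open}
Among the $38$ modules accounted for by Table \ref{t:main}, we have not
proved automorphy for the following eighteen.
\begin{enumerate}
\item[$F_4$:] $(6,6)$, $(4,8)$, and the second $(4,7)$;
\item[$E_6$:] $(10,9)$, $(15,16)$;
\item[$E_7$:] $(35,31)$, $(70,9)$, $(70,18)$, $(84,12)$, $(84,15)$;
\item[$E_8$:] $(84,64)$, $(168,24)$, $(420,20)$, $(448,9)$, $(448,39)$,
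$(700,16)$, $(700,28)$, $(972,32)$.
\end{enumerate}
Theorem \ref{t:arthur} supplies a local Arthur parameter for each of them.
\end{remark}

\end{document}
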